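\documentclass[11pt]{article}
\usepackage[a4paper,total={6.1in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Spin}{\mathrm{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{A bordism proof of the orbifold formula for $\nu$-invariants\\ of Joyce's $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaduto expressed the $\nu$-invariant of many of Joyce's compact $G_2$-manifolds through the $\eta$-invariants of the flat orbifolds that they resolve. We give a short proof of this formula which uses no gluing theory for $\eta$-invariants. We attach handles to a coboundary of the manifold and apply the Atiyah--Patodi--Singer theorem to the resulting orbifold.
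\end{abstract}

\section{Introduction}

Crowley and Nordstr\"om \cite{cn} showed that a closed 7-manifold $M$ with a $G_2$-structure $\phi$ always bounds a compact 8-manifold $Z$ with a $\Spin(7)$-structure inducing $\phi$, and that
\begin{equation}\label{eq:defnu}
  \nu(M,\phi) := \chi(Z)-3\sigma(Z) \in \Z/48
\end{equation}
depends only on $M$ and the homotopy class of $\phi$ \cite[Definition 1.2, Theorem 1.3]{cn}. Here $\chi$ is the Euler characteristic and $\sigma$ the signature. Crowley, Goette and Nordstr\"om \cite{cgn} later described $\nu$ intrinsically, using a Mathai--Quillen current and the $\eta$-invariants of the odd signature operator $B_M$ and the spin Dirac operator $D_M$.

Joyce's generalized Kummer construction \cite{joyce,joyce-book} starts from a finite group $\Gamma$ of automorphisms of a flat $G_2$-structure on a 7-torus. It produces a torsion-free $G_2$-structure $\phi_g$, with metric $g$, on a resolution $M$ of the orbifold $\cO=T^7/\Gamma$. We consider singularities of the following kind.

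\begin{hypothesis}\label{hyp}
Near each component of its singular set, $\cO$ is isometric to a neighborhood of $T^3\times\{0\}$ in $T^3\times\C^2/G$, for some flat 3-torus $T^3$ and some finite group $G\subset SU(2)$.
\end{hypothesis}

\noindent Let $B_\cO$ and $D_\cO$ be the restrictions of $B_{T^7}$ and $D_{T^7}$ to $\Gamma$-invariant sections, where spinors are defined using the flat $G_2$-structure. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Scaduto {\cite[Theorem 1.2]{scaduto}}]\label{thm:main}
If $\cO$ satisfies Hypothesis \ref{hyp}, then every $G_2$-manifold $(M,g)$ produced from $\cO$ by Joyce's construction has
\begin{equation}\label{eq:main}
  \nu(M,\phi_g)\equiv 3\eta(B_\cO)-24\eta(D_\cO)+24(1+b_1(\cO)) \mod 48.
\end{equation}
\end{theorem}

The proof in \cite{scaduto} starts from the intrinsic formula of \cite{cgn} and compares the $\eta$-invariants of $M$ with those of $\cO$. Both metrics are deformed to be cylindrical near the gluing hypersurface. Both spaces are then cut open using the gluing formulae of Bunke \cite{bunke} and Kirk--Lesch \cite{kl}, extended to orbifolds, and the resulting Maslov indices and $\eta$-invariants of boundary value problems are compared.

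We work from the definition \eqref{eq:defnu} instead, and the $\eta$-invariants of $M$ never appear. Attaching one orbifold handle to $Z$ for each singular torus changes its boundary from $M$ to the disjoint union of $\cO$ and some closed orbifolds $T^3\times K$. This changes neither the signature nor the Pontryagin integrals, and the products $T^3\times K$ contribute nothing modulo 48. Formula \eqref{eq:main} is then read off from the Atiyah--Patodi--Singer theorem for orbifolds.

Several ingredients come from earlier work. The identity between characteristic forms in Section \ref{sec:curv} is from \cite{cn,cgn}. From \cite{scaduto} we take the reduction to Joyce's approximate $G_2$-structure, and the observations that the flat factor $T^3$ kills top-degree characteristic forms, makes spectra symmetric, and makes the space of harmonic spinors even-dimensional. The handle attachment is an instance of the classical cut-and-paste bordism, compare Wall \cite{wall}, and a different explicit bordism was used in \cite{cn} to compute $\nu$ for twisted connected sums. The contribution here is the use of these handles in place of the gluing theory.

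We do not address the integer refinement $\bar\nu$ of \cite{cgn}. For that problem see Fornasin's thesis \cite{fornasin}, which analyzes $\eta$-invariants as a resolution degenerates to an orbifold. In the last section we note that our argument also covers the twisted singular sets treated in \cite{scaduto}.

\section{Hypotheses on the $G_2$-structure}\label{sec:setup}

Assume Hypothesis \ref{hyp}, and index the components of the singular set by $i$. Joyce's construction gives decompositions
\[
  \cO = M^\circ\cup\bigcup_i T_i\times C_i, \qquad\qquad M = M^\circ\cup\bigcup_i T_i\times X_i .
\]
Here $M^\circ$ is a compact flat manifold with boundary, $T_i$ is a flat 3-torus, and $C_i$ is the quotient of a ball $\{|z|\leqslant R\}\subset\C^2$ by a finite group $G_i\subset SU(2)$. Note that $G_i$ acts freely away from the origin. The compact 4-manifold $X_i$ is a truncated ALE space, and a neighborhood of $\partial X_i$ is identified with a neighborhood of $\partial C_i$.

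Call a $G_2$-structure on $M$ \emph{adapted} if it agrees with the flat structure of $\cO$ on a neighborhood of $M^\circ$, and is invariant under the translations of $T_i$ on each $T_i\times X_i$. We need only one fact about Joyce's construction: \emph{$\phi_g$ is homotopic to an adapted $G_2$-structure.} Indeed, Joyce first joins the flat structure to a product structure on each $T_i\times X_i$, using cut-off functions on $X_i$. This gives adapted $G_2$-structures $\phi^t$ for small $t>0$. He then finds $\phi_g$ with $\|\phi_g-\phi^t\|_{C^0}=O(t^{1/2})$ in the metric of $\phi^t$, see \cite[Sections 11.5--11.6]{joyce-book}. For small $t$, the line segment from $\phi^t$ to $\phi_g$ therefore consists of $G_2$-structures.

We may also assume that the metric is a product on each $T_i\times X_i$. To see this, extend the flat metric near $\partial X_i$ to any metric on $X_i$, and take its product with the flat metric on $T_i$. Together with the flat metric on $M^\circ$ this defines a metric $h$ on $M$. If $g^t$ is the metric of $\phi^t$, write $h=g^t(A\,\cdot,A\,\cdot)$ with $A$ positive and $g^t$-symmetric. Then $A$ is $T_i$-invariant and equals the identity near $M^\circ$. So $((1-r)\,\mathrm{id}+rA)^*\phi^t$, for $r\in[0,1]$, is a path of adapted structures. Its endpoint $\phi$ has metric $h$.

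From now on $M$ carries this $G_2$-structure $\phi$ and its metric. By homotopy invariance, $\nu(M,\phi)=\nu(M,\phi_g)$.

\section{A curvature formula for $\nu$}\label{sec:curv}

Fix a $\Spin(7)$-coboundary $Z$ of $(M,\phi)$. After a homotopy, its $\Spin(7)$-structure, and hence its metric, is a product on a collar $M\times(-1,0]$. We write $L$ and $\Ah$ for the degree 8 parts of the Hirzebruch $L$-form and the $\Ah$-form of a Levi-Civita connection.

\begin{prop}\label{prop:curv}
$\displaystyle \nu(M,\phi)\equiv 3\Big(\int_Z L-\sigma(Z)\Big)-48\int_Z\Ah \mod 48$.
\end{prop}

\begin{proof}
Let $\nabla$ be the spin connection on the real positive spinor bundle $S^+$ of $Z$, which has rank 8. The Euler forms of $S^+$ and $TZ$ satisfy
\[
  2e(S^+,\nabla)=e(TZ)+48\Ah-3L,
\]
both sides being $e(TZ)+(p_1^2-4p_2)/8$; see \cite[equation (1)]{cn} and the proof of \cite[Theorem 1.2]{cgn}. The Gauss--Bonnet theorem gives $\int_Z e(TZ)=\chi(Z)$. By \eqref{eq:defnu}, it remains to show that $\int_Z e(S^+,\nabla)=0$.

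The $\Spin(7)$-structure provides a unit section $s$ of $S^+$. It is parallel for the metric connection
\[
  \nabla'_v\psi=\nabla_v\psi+\langle\nabla_v s,\psi\rangle\, s-\langle s,\psi\rangle\,\nabla_v s .
\]
The curvature of $\nabla'$ annihilates $s$, so its Pfaffian vanishes. Thus $e(S^+,\nabla)=d\alpha$, where $\alpha$ is the Chern--Simons 7-form of the pair $(\nabla',\nabla)$, and $\int_Z e(S^+,\nabla)=\int_M\alpha$.

Over $M$, the triple $(S^+,\nabla,s)$ is the spinor bundle of $M$ with its spin connection and the spinor defining $\phi$. On $M^\circ$ this spinor is parallel, so $\nabla'=\nabla$ and $\alpha=0$. On $T_i\times X_i$, use a local orthonormal frame made of a constant frame on $T_i$ and a frame on $X_i$. The metric is a product and $\phi$ is $T_i$-invariant, so the connection matrix of $\nabla$ and the components of $s$ are pulled back from $X_i$. Hence $\alpha$ is pulled back from $X_i$, and it vanishes because $\dim X_i<7$.
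\end{proof}

\section{Surgery on the coboundary}\label{sec:surgery}

We now cut $M$ along a hypersurface $T_i\times S^3/G_i$ for each $i$, and cap off both sides with $T_i\times C_i$. Adding the trace of this operation to $Z$ gives the following.

\begin{prop}\label{prop:surgery}
There is a compact spin Riemannian 8-orbifold $W$, whose metric is a product near the boundary, with these properties.
\begin{enumerate}
\item[(i)] $\partial W=\cO\sqcup\bigsqcup_i T_i\times K_i$. Here $\cO$ has its given metric, orientation and spin structure, and $T_i\times K_i$ is the Riemannian product of $T_i$ with a closed 4-orbifold.
\item[(ii)] $\int_W L=\int_Z L$ and $\int_W\Ah=\int_Z\Ah$.
\item[(iii)] The singular set of $W$ is a disjoint union of strata $T_i\times[a,b]$ with normal space $\C^2/G_i$. The curvature 2-form of $TW$ pulls back to zero on these strata.
\item[(iv)] $\sigma(W)=\sigma(Z)$.
\end{enumerate}
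\end{prop}

\begin{proof}
Choose $a<b<R$ so close to $R$ that each shell $\{a\leqslant|z|\leqslant b\}/G_i$ lies in the neighborhood of $\partial X_i$ over which $\phi$ is the flat structure. Polar coordinates identify this shell with $\partial C_i\times[a,b]$. Form the 5-orbifold
\[
  P_i=\big(X_i\times(-1,0]\big)\cup\big(C_i\times[a,b]\big)
\]
by gluing $\partial C_i\times[a,b]$ to the shell in $X_i\times\{0\}$ and smoothing the corners so created. Define $W$ by replacing each subset $T_i\times X_i\times(-1,0]$ of the collar of $Z$ with $T_i\times P_i$. Thus $W$ is $Z$ with the handles $T_i\times C_i\times[a,b]$ attached.

In $P_i$, the face $X_i\times\{0\}$ has been replaced by two faces. One is the outer shell $\{b\leqslant|z|\leqslant R\}/G_i$ capped by $C_i\times\{b\}$, which is a copy of $C_i$. The other is the part of $X_i$ enclosed by $\{|z|=a\}/G_i$, capped by $C_i\times\{a\}$. This is a closed orbifold, which we call $K_i$. So $\partial W$ is as in (i). The attaching region of each handle has the spin structure induced from $\cO$, which is the product of the spin boundary $\partial(T_i\times C_i)$ with an interval. The spin structure of $Z$ therefore extends over the handle as the product of $T_i\times C_i\subset\cO$ with an interval, and this extension induces the given one on $\cO$.

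Using a collar and a partition of unity, choose a metric on $P_i$ which is a product near the two new faces, restricts to the flat metric on the face $C_i$, and equals the old metric near $\partial X_i\times(-1,0]$ and on $X_i\times(-1,-\tfrac12]$. The product metrics on the $T_i\times P_i$ fit together with the metric on the rest of $Z$. This proves (i).

The curvature form of $T_i\times P_i$ is pulled back from $P_i$. As $\dim P_i<8$, the forms $L$ and $\Ah$ vanish there. For the same reason they vanish on the replaced subset $T_i\times X_i\times(-1,0]$, which proves (ii). The singular set of $P_i$ is the arc $\{0\}\times[a,b]$, and every 2-form pulls back to zero on an arc. This proves (iii).

For (iv) we use real homology. The homology of $(C_i,\partial C_i)$ is that of a 4-ball relative to its boundary. By excision and the K\"unneth formula,
\[
  H_4(W,Z)\cong\bigoplus_i H_0(T_i)\otimes H_4(C_i,\partial C_i),
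\]
and the $i$th summand is spanned by the image of $\kappa_i=[\{\mathrm{pt}\}\times K_i]\in H_4(W)$. By the exact sequence of the pair, $H_4(W)$ is spanned by the $\kappa_i$ and the image of $H_4(Z)$. The $\kappa_i$ come from $\partial W$, so they lie in the radical of the intersection form. The map $H_4(Z)\to H_4(W)$ preserves intersection numbers and is onto modulo this radical. Hence the two signatures agree.
\end{proof}

\section{The $\eta$-invariants of the boundary}\label{sec:eta}

For a closed spin Riemannian 7-orbifold $Y$, put $\xi(D_Y)=\frac12(\eta(D_Y)+\dim\ker D_Y)$. We use the orbifold version of the Atiyah--Patodi--Singer theorem, with the sign conventions of \cite{aps,cgn}.

\begin{theorem}[\cite{farsi,kawasaki}]\label{thm:aps}
Let $W$ be a compact spin Riemannian 8-orbifold whose metric is a product near the boundary. Then
\begin{align*}
  \mathrm{ind}_{\mathrm{APS}}(D_W^+)&=\int_W\Ah+\int_{\Sigma W}\Ah_\Sigma-\xi(D_{\partial W}),\\
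  \sigma(W)&=\int_W L+\int_{\Sigma W}L_\Sigma-\eta(B_{\partial W}).
\end{align*}
Here $\Sigma W$ is the inertia orbifold without its identity sector: over a chart $U/G$, it is covered by the fixed sets $U^\gamma$ of the elements $\gamma\neq1$ of $G$. On $U^\gamma$, the fixed point forms $\Ah_\Sigma$ and $L_\Sigma$ are polynomials, with constant coefficients, in the curvature 2-form of $TU|_{U^\gamma}$.
\end{theorem}

\noindent Farsi's theorem applies to all Dirac operators; see also the statement in \cite[Section 2.4]{goette}. The second formula is the case of the signature operator, with the index converted into the signature as in \cite[Section 4]{aps}. From the first formula we need only that its right side is an integer.

\begin{lemma}\label{lem:product}
Let $Y=T\times K$ be the Riemannian product of a flat 3-torus and a closed 4-orbifold, equipped with any spin structure. Then $\eta(B_Y)=0$ and $\xi(D_Y)\in\Z$.
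\end{lemma}

\begin{proof}
The isometry $(-1)\times\mathrm{id}$ reverses orientation, so $\eta(B_Y)=0$.

Let $D=D_Y$ act on complex spinors, and let $c$ be Clifford multiplication. Each $v\in\R^3$ defines a parallel vector field on $Y$ tangent to $T$. The skew-adjoint operators $\nabla_v$ therefore commute with one another, with $D$, and with $c(w)$ for $w\in\R^3$. Moreover
\begin{equation}\label{eq:anti}
  Dc(v)+c(v)D=-2\nabla_v ,
\end{equation}
so $c(v)$ commutes with $D^2$. In particular $\ker D=\ker D^2$ carries the anticommuting automorphisms $c(e_1)$ and $c(e_2)$, and so has even dimension.

Each eigenspace of $D^2$ splits into joint eigenspaces $E_u$, for $u\in\R^3$, on which $\nabla_v=\sqrt{-1}\langle u,v\rangle$ for all $v$. These are preserved by $D$ and by every $c(v)$. If $v$ is a unit vector orthogonal to $u$, then $c(v)$ anticommutes with $D$ on $E_u$ by \eqref{eq:anti}. Thus the spectrum of $D$ is symmetric, and $\xi(D)=\frac12\dim\ker D\in\Z$.
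\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:aps} to the orbifold $W$ of Proposition \ref{prop:surgery}. By (iii), the fixed point forms have degree zero while the fixed sets have positive dimension, so the integrals over $\Sigma W$ vanish. By (i), (ii), (iv) and Lemma \ref{lem:product}, we are left with
\[
  \int_Z L-\sigma(Z)=\eta(B_\cO),\qquad\qquad \int_Z\Ah\equiv\xi(D_\cO)\mod\Z .
\]
Proposition \ref{prop:curv} now gives
\[
  \nu(M,\phi_g)\equiv 3\eta(B_\cO)-24\eta(D_\cO)-24\dim\ker D_\cO \mod 48 .
\]
Harmonic spinors and harmonic 1-forms on $T^7$ are constant, and the spin representation restricts to $G_2$ as $\R\oplus\R^7$. Taking $\Gamma$-invariants gives $\dim\ker D_\cO=1+b_1(\cO)$. Since $-24\equiv24$ (mod 48), this is \eqref{eq:main}.
\end{proof}

\section{Twisted singular sets}

In \cite[Proposition 6.3]{scaduto}, Theorem \ref{thm:main} is extended to certain orbifolds whose singular tubes have the form $(T_i\times C_i)/H_i$. Now $C_i$ is a ball in $\C^n/G_i$, where $n\in\{2,3\}$ and $G_i\subset SU(n)$ acts freely away from the origin, and $T_i$ is a flat torus of dimension $7-2n$. The finite group $H_i$ acts isometrically on each factor, and freely on $T_i$. The tube is resolved by $(T_i\times X_i)/H_i$, and the lift of $\phi^t$ to $T_i\times X_i$ is again translation invariant. Define $K_i$ as before, and put
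\[
  Y_i=(T_i\times K_i)/H_i,\qquad\qquad \Theta(Y)=3\eta(B_Y)-48\,\xi(D_Y).
\]

\begin{prop}\label{prop:twisted}
In this setting, $\nu(M,\phi_g)\equiv\Theta(\cO)+\sum_i\Theta(Y_i)$ {\rm(mod 48)}, where each $Y_i$ has the metric, orientation and spin structure that it acquires as a boundary component of $W$.
\end{prop}

\begin{proof}
Construct $P_i$ equivariantly, choose $H_i$-invariant metrics on $X_i$ and $P_i$, and build $W$ from the pieces $(T_i\times P_i)/H_i$. The arguments for the vanishing of $\alpha$, $L$, $\Ah$ and the fixed point integrals were local. They used only that $\dim X_i<7$, that $\dim P_i<8$, and that the singular set of $P_i$ is an arc, so they still apply. The $i$th summand of $H_4(W,Z)$ is a quotient of $H_4(T_i\times C_i,T_i\times\partial C_i)$. It is spanned by the image of $\{\mathrm{pt}\}\times K_i$ if $n=2$, and is zero if $n=3$. So $\sigma(W)=\sigma(Z)$ as before. Now combine Theorem \ref{thm:aps} with Proposition \ref{prop:curv}.
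\end{proof}

Suppose further, as in \cite[Section 5]{scaduto}, that each $T_i$ has an orientation-reversing isometry $\tau$ such that $\tau\times\mathrm{id}$ descends to the tube and to its resolution, preserving their spin structures. Then it descends to an isometry of $Y_i$. This preserves the spin structure of $Y_i$, because it does so on two halves that meet in a connected hypersurface. Both $\eta$-invariants of $Y_i$ then vanish, so $\Theta(Y_i)=-24\dim\ker D_{Y_i}$, and \eqref{eq:main} holds modulo 24. If in addition the resolved tubes not covered by Hypothesis \ref{hyp} occur in isomorphic pairs, we make the same choices for both members of each pair. Their contributions cancel modulo 48, and \eqref{eq:main} holds as stated. These are the two conclusions of \cite[Proposition 6.3]{scaduto}.

\end{document}
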